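# A short proof that henselian valuations preserve NIP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jahnke proved that a henselian valuation whose residue field is not separably closed is definable in the Shelah expansion, and that an NIP field with any henselian valuation is NIP as a valued field. We give simpler proofs of both theorems. The first follows from Hensel's lemma and compactness, with an explicit formula. The second is proved without quoting any transfer, quantifier elimination or stable embeddedness theorem for valued fields.

## 1. Introduction

For a valuation $v$ on a field $K$, write $\mathcal O_v$, $\mathfrak m_v$, $vK$ and $Kv$ for its ring, maximal ideal, value group and residue field. If $u$ is a coarsening of $v$, then $\bar v$ denotes the induced valuation on $Ku$. If $v$ is henselian, so are $u$ and $\bar v$.

The main results of Jahnke [J] are the following.

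**Theorem A.** *Let $v$ be a henselian valuation on $K$ with $Kv$ not separably closed. Then $\mathcal O_v$ is externally definable in the field $K$, hence definable in the Shelah expansion $K^{\mathrm{Sh}}$.*

**Theorem B.** *Let $K$ be an NIP field and $v$ a henselian valuation on $K$. Then $(K,v)$ is NIP as a pure valued field.*

### Previous proofs

The simplest proofs I know of are those in [J]. There, Theorem A rests on the definability of the canonical $p$-henselian valuation [JK]. It also needs finite extensions and a separate argument for real closed residue fields.

The proof of Theorem B uses a definability result of Scanlon and imports:

- NIP transfer for separably algebraically maximal Kaplansky fields [JS, AJ2], which extends work of Delon and Bélair and rests on the model theory of separably tame fields;
- NIP transfer for finitely ramified fields [AJ2], which rests on the model theory of Cohen rings [AJ1];
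- stable embeddedness of residue fields, and a theorem on expanding stably embedded sets [JS].

Soto Moreno [SM2] recently found gaps in the proofs of the first of these transfer theorems. He repaired them by an analysis of formulas with $\lambda$-functions.

### What is new

The contribution is the proofs, which use none of the results just listed.

1. Theorem A is proved in two paragraphs, with a formula having one existential quantifier (§2).
2. Theorem B is reduced to a single transfer statement, Theorem C (§3). Sections 2 and 3 together replace the argument of [J].
3. Theorem C, which is known from [JS, AJ2, SM2], gets a short direct proof (§§4–5). The mean of the roots of a polynomial replaces Kaplansky's theory of immediate extensions. Comparing two limits of one indiscernible sequence replaces stable embeddedness and the composition theorem.

We quote three facts about NIP structures. The earlier proof depends on all three.

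- **(F1)** An NIP structure stays NIP when externally definable sets are named [Sh].
- **(F2)** An infinite NIP field of characteristic $p>0$ has no finite separable extension of degree divisible by $p$ [KSW, Corollary 4.4].
- **(F3)** Ordered abelian groups [GS] and separably closed fields [W] are NIP.

The remaining inputs are textbook results, stated where they are used.

## 2. Proof of Theorem A

Choose a monic $q\in\mathcal O_v[Y]$ whose reduction $\bar q$ is separable and irreducible of degree at least $2$, and of degree $2$ if $Kv$ is finite. Then $\bar q'$ does not vanish on all of $Kv$, so after a translation $\bar q'(0)\ne0$. Put
$$U=\{z\in K:\ \exists y\ (1+z)\,q(y)=q(0)\}.$$
Since $q$ is monic and $\bar q$ has no root, $v(q(y))\le0$ for all $y\in K$. Hence $U\subseteq\mathcal O_v$. For $z\in\mathfrak m_v$, the reduction of $q(Y)-q(0)/(1+z)$ has the simple root $0$. Hence $\mathfrak m_v\subseteq U$ by Hensel's lemma. (This paragraph is a variant of [F, Lemma 2.1], which builds on work of Anscombe–Koenigsmann and Helbig.)

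Let $X\subseteq K$ be finite. If $X\subseteq\mathcal O_v$, put $c=0$. Otherwise put $c=1/b$, where $b$ has the largest value in $X\setminus\mathcal O_v$. For $x\in X\cap\mathcal O_v$ we have $cx^2\in\mathfrak m_v$. For $x\in X\setminus\mathcal O_v$ we have $v(cx^2)\le v(x)<0$. So on $X$, the condition $cx^2\in U$ is equivalent to $x\in\mathcal O_v$. By compactness there are $K^*\succ K$ and $c\in K^*$ with
$$\mathcal O_v=\{x\in K:\ K^*\models\exists y\ (1+cx^2)\,q(y)=q(0)\}.\qquad\blacksquare$$

## 3. Proof of Theorem B

Call a henselian valuation $u$ on $K$ **coprime** if the degree of every finite separable extension of $K$ is nonzero in $Ku$. This is automatic in residue characteristic $0$. As usual, $u$ is **finitely ramified** if it has mixed characteristic $(0,p)$ and the interval $[0,u(p)]$ is finite.

**Theorem C.** *Let $v$ be henselian on $K$. Let $u$ be a coarsening of $v$, possibly $v$ itself, that is coprime or finitely ramified. If $(Ku,\bar v)$ is NIP, then so is $(K,u,v)$.*

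We prove this in §§4–5. We also need the following.

**Lemma 1.** *For a nontrivial coprime valuation on a field $K$ of characteristic $p>0$, the subfield $K^p$ is dense in $K$. Hence $K$ is dense in its perfect hull.*

*Proof.* Let $t$ and $\varepsilon\ne0$ lie in the valuation ring. A root of the separable polynomial $Y^p-\varepsilon Y-t$ has degree prime to $p$, so its conjugates have a mean $y\in K$. As $Y^p-\varepsilon Y$ is $\mathbb F_p$-linear, $y$ is also a root. It is integral, so $y^p-t=\varepsilon y$ has value at least that of $\varepsilon$. Scaling by $p$-th powers handles arbitrary $t\in K$. For the last assertion, iterate the inverse of Frobenius. ∎

*Proof of Theorem B.* By Theorem A, (F1) and (F3), the residue field of any henselian valuation on an NIP field is NIP. By Theorem A and (F1), we may assume that $Kv$ is separably closed, hence infinite. We may also assume that $(K,v)$ is $\aleph_1$-saturated.

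If $\operatorname{char}Kv=0$, apply Theorem C with $u=v$. Otherwise let $p=\operatorname{char}Kv$, let $u$ be the coarsest coarsening of $v$ of residue characteristic $p$, and put $k=Ku$. By (F2), $\bar v$ is coprime on $k$, so $(k,\bar v)$ is NIP by Theorem C. If $\operatorname{char}K=p$, then $k=K$ and we are done. If $u$ is finitely ramified, we are done by Theorem C again.

In the remaining case we use the standard decomposition, as in [J] and in [JS, §4], which follows Johnson. The valuation $u$ corresponds to the convex subgroup
$$\Delta=\{\gamma\in vK:\ n|\gamma|<v(p)\text{ for all }n\}.$$
Let $w$ be the finest coarsening of $v$ of residue characteristic $0$. The value group of $(Kw,\bar u)$ is archimedean and not discrete. A cut in this group, or a nest of balls in this field, is determined by countably many conditions, and these lift to a type in $(K,v)$. So, by saturation, the value group is $\mathbb R$ and $(Kw,\bar u)$ is spherically complete.

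The residue field $k$ is perfect. Otherwise take $t\in\mathcal O_v$ whose residue in $k$ is not a $p$-th power. The values $v(y^p-t)$ for $y\in\mathcal O_v$ lie in $\Delta$. They are cofinal in $\Delta$, by Lemma 1 if $\Delta\neq0$ and trivially otherwise. So $\Delta$ is definable in $(K,v)$. The conditions $\gamma\notin\Delta$ and $n|\gamma|<v(p)$, for all $n$, then form a finitely satisfiable type with no realization. This contradicts saturation.

A finite extension of a spherically complete field has degree equal to its ramification index times its residue degree [ADH, §3.2]. For $(Kw,\bar u)$ the first factor is $1$ and the second is prime to $p$. Thus $\bar v$ is coprime on $Kw$, and $(Kw,\bar v)$ is NIP by Theorem C. Since $w$ is coprime, Theorem C now shows that $(K,v)$ is NIP. ∎

## 4. An embedding lemma

Let $w$ be a valuation on $K$. Let $p=\operatorname{char}Kw$ if this is positive, and $p=1$ otherwise. Let
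$$\mathrm{rv}:K^\times\to RV_w=K^\times/(1+\mathfrak m_w)$$
be the quotient map, and put $\mathrm{rv}(0)=0$. The group $RV_w$ is an extension of $wK$ by $(Kw)^\times$. An *automorphism* of $RV_w$ means a group automorphism that induces an automorphism of the field $Kw$ and of the ordered group $wK$. We let it fix $0$.

Fix such an automorphism $\rho$, and write $x\sim x'$ if $\rho(\mathrm{rv}\,x)=\mathrm{rv}\,x'$. A **$\rho$-map** is an embedding $f$ of a subfield of $K$ into $K$ such that $x\sim f(x)$ throughout. It preserves the valuation. A sum has **no cancellation** if its value is the least value of its terms. We use two observations.

**(S)** *If $y_j\sim y_j'$ for all $j$ and $\sum y_j$ has no cancellation, then $\sum y_j\sim\sum y_j'$.* Indeed, divide by a term of least value and use additivity of $\rho$ on $Kw$.

**(P)** *If a valued field embedding $g:F\to K$ restricts to a $\rho$-map on $E$, and $\mathrm{rv}(F^\times)/\mathrm{rv}(E^\times)$ is a $p$-group, then $g$ is a $\rho$-map.* Indeed, the $p$-th power map on $RV_w$ is injective.

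In characteristic $0$, call every subfield of $K$ **good**. In positive characteristic, call $E\subseteq K$ good if $K/E$ is separable and, when $[K:K^p]$ is finite, $E$ contains a $p$-basis of $K$. Recall that $K/E$ is separable exactly when a $p$-basis of $E$ remains $p$-independent in $K$. A finitely generated separable extension has a separating transcendence basis [M, §26].

**Lemma 2.** *Let $w$ be nontrivial and coprime. Expand the field $K$ by finitely many predicates $\mathrm{rv}^{-1}(X)$ with $\rho(X)=X$. Then every $\rho$-map from a countable good subfield onto a good subfield is elementary.*

This is a form of relative quantifier elimination, known from work of Basarab [B], Delon, Kuhlmann [K] and Soto Moreno [SM1]. The use of Schur–Zassenhaus in Step 1 comes from [KPR].

*Proof.* Name $\rho$ and pass to an $\aleph_1$-saturated elementary extension. Let $P$ be the perfect hull of $K$. Then $w$ is coprime on $P$. By Lemma 1, $K$ is dense in $P$, so both have the same $RV_w$. Note that:

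> (†) If $F$ is relatively algebraically closed in $P$, then an irreducible polynomial over $F$ stays irreducible over $P$, and so has degree prime to $p$.

In Steps 1 and 2, $f$ is a $\rho$-map from a countable subfield $E\subseteq P$ onto $E'\subseteq P$. We write $q^f$ for the image of $q\in E[X]$.

**Step 1.** *Let $F,F'$ be the relative algebraic closures of $E,E'$ in $P$. Then $f$ extends to a $\rho$-map from $F$ onto $F'$.*

By Zorn's lemma, assume that $f$ extends to no $\rho$-map on a larger subfield of $F$. By (P), $E$ is perfect and henselian.

The extension $Fw/Ew$ is purely inseparable. Otherwise take $\bar\alpha\in Fw\setminus Ew$ separable over $Ew$, and lift its minimal polynomial to a monic $q$ over $E$. Hensel's lemma gives roots $\alpha$ of $q$ and $\alpha'$ of $q^f$ in $P$, with residues $\bar\alpha$ and $\rho(\bar\alpha)$. Polynomials over $E$ of degree less than $\deg q$ have no cancellation at $\alpha$. By (S), $\alpha\mapsto\alpha'$ extends $f$ to a $\rho$-map, contrary to maximality.

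The group $wF/wE$ is a $p$-group. Otherwise take $x\in F$ whose value has prime order $\ell\ne p$ modulo $wE$. By the previous paragraph, after replacing $x$ by some $x^{p^n}$ we have $\mathrm{rv}(x^\ell)=\mathrm{rv}(e)$ with $e\in E$. Hensel's lemma makes $1+\mathfrak m_w$ $\ell$-divisible, so there are $\alpha\sim\alpha'$ in $P$ with $\alpha^\ell=e$ and $\alpha'^\ell=f(e)$. Polynomials of degree less than $\ell$ have no cancellation at $\alpha$, and (S) again contradicts maximality.

Let $G_E$ be the absolute Galois group of $E$ and $W$ its ramification subgroup. Then $W$ is a normal pro-$p$ subgroup. Finite extensions of $E$ fixed by $W$ are defectless, with separable residue extension and ramification index prime to $p$ [EP, §5.3]. So the fixed field of $W$ meets $F$ in $E$, that is, $G_E=WG_F$. By (†), $G_F$ has order prime to $p$, so it is a complement of $W$. By symmetry the same holds for $F'/E'$.

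Complements of a normal Hall subgroup of a profinite group are conjugate [RZ, Theorem 2.3.15]. Hence $f$ extends to an isomorphism $F\to F'$. This preserves the valuation because $E$ is henselian, and is a $\rho$-map by (P).

**Step 2.** *Suppose $E$ is relatively algebraically closed in $P$, and let $x\in P\setminus E$. For all $x'$ in some open ball of $K$, the assignment $x\mapsto x'$ extends $f$ to a $\rho$-map on $E(x)$.*

For $c\in E$, put
$$B_c=\{x'\in K:\ x-c\sim x'-f(c)\}.$$
By density this is a nonempty open ball of $K$. If $w(x-c)\ge w(x-d)$, then $x-d=(x-c)+(c-d)$ has no cancellation, so $B_c\subseteq B_d$ by (S). By saturation, the intersection of this countable chain contains an open ball. Let $x'$ lie in it.

It suffices to show $q(x)\sim q^f(x')$ for each monic irreducible $q\in E[X]$. Let $\alpha_1,\dots,\alpha_n$ be its roots. By (†) they have a mean
$$c=(\alpha_1+\dots+\alpha_n)/n\in E,$$
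and they are conjugate over the henselian field $P$. So all $x-\alpha_i$ have the same value $\gamma$. As $w(n)=0$, we get $w(x-c)\ge\gamma$, and therefore $w(c-\alpha_i)\ge\gamma$. In the expansion
$$q(x)=\prod_i\big((x-c)+(c-\alpha_i)\big)=\sum_j q_j\,(x-c)^j,\qquad q_j\in E,$$
every term thus has value at least $n\gamma=w(q(x))$. There is no cancellation, and (S) gives $q(x)\sim q^f(x')$.

**Step 3.** *The $\rho$-maps between countable good subfields of $K$ form a back-and-forth system.*

This will finish the proof, since $\rho$-maps preserve the predicates. Let $f$ map $E$ onto $E'$, both countable and good, and let $F\prec K$ be countable with $E\subseteq F$. The field $F$ is good. By symmetry, it suffices to extend $f$ to a $\rho$-map $g:F\to K$ with good image.

In characteristic $0$ the image is automatically good. The same holds if $[K:K^p]$ is finite: a $p$-basis of $K$ inside $E'$ is also a $p$-basis of $g(F)\cong F$, by counting. If $[K:K^p]$ is infinite, we require in addition that $g$ send $p$-independent tuples of $F$ to $p$-independent tuples of $K$.

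All these requirements form a countable type in the variables $(g(y))_{y\in F}$. By saturation, it is enough to meet them on each finitely generated subextension $F_0/E$ of $F/E$.

Let $t=(t_1,\dots,t_n)$ be a separating transcendence basis of $F_0/E$. Alternating Steps 1 and 2 extends $f$ to a $\rho$-map $g:F_0\to P$ with each $t_i'=g(t_i)$ in $K$. The image is separably algebraic over $E'(t')\subseteq K$, so it lies in $K$.

If $[K:K^p]$ is infinite, then $K^p(E',t_1',\dots,t_{i-1}')$ is a proper subfield of $K$ by saturation. A proper subfield contains no open ball, so Step 2 lets us choose $t_i'$ outside it. A $p$-basis of $E'$ together with $t'$ is then a $p$-basis of $g(F_0)$ that is $p$-independent in $K$. So $K/g(F_0)$ is separable, which gives the additional requirement. ∎

## 5. Proof of Theorem C

We need one standard observation about coheirs.

**Lemma 3.** *Let $M,N,A$ be elementary subfields of a field $K$, with $M\subseteq N\cap A$ and $\operatorname{tp}(A/N)$ finitely satisfiable in $M$. Then $N$ and $A$ are linearly disjoint over $M$, and $K/NA$ is separable.*

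*Proof.* A nontrivial linear relation over $A$ among elements of $N$ yields one over $M$. This gives disjointness.

In characteristic $p>0$, let $B$ be a $p$-basis of $A$, and $C$ a $p$-basis of $N$ over $M$. Then $NA=(NA)^p(B,C)$, so it suffices to show that $B\cup C$ is $p$-independent in $K$. The set $B$ is, as $A\prec K$. So a dependence would put some $c\in C$ in $K^p(B,C\setminus\{c\})$. Finite satisfiability gives $c\in K^p(M,C\setminus\{c\})$. Then $N\prec K$ gives $c\in N^p(M,C\setminus\{c\})$, a contradiction. ∎

Let $(K,u,v)$ be as in Theorem C. We may assume $u$ is nontrivial. The hypotheses pass to elementary extensions, and an $\aleph_1$-saturated valued field has a cross-section [ADH, §3.3]. So we may fix a homomorphism $s:uK\to K^\times$ with $u\circ s=\mathrm{id}$.

Let $\mathcal L$ be the language of $(K,u,v)$. Let $\mathcal L^+$ be a countable expansion by $x\mapsto s(ux)$ and Skolem functions. Replace $K$ by a monster model of its $\mathcal L^+$-theory. We need only that the structures interpretable in it are $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous, which holds in a suitable special model [H, §10.4].

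Suppose that $(K,u,v)$ has IP. Then there are an $\mathcal L$-formula $\varphi(x;y)$ with $x$ a single variable, a tuple $b$, and an $\mathcal L^+$-indiscernible sequence $(a_i)_{i\le\omega}$ such that, for $i<\omega$, $\varphi(a_i;b)$ holds exactly when $i$ is even [Si, Chapter 2].

We first normalize this sequence in the usual way (compare [Si, Appendix A]). We then pass to coheirs, whose use in NIP proofs goes back to Poizat and Delon.

### Normalizing the sequence

Put $c=a_\omega$ if $u(a_2-a_1)>u(a_1-a_0)$, and $c=a_0$ otherwise. In both cases, indiscernibility gives
$$u(a_j-a_i)\le u(a_i-c)\qquad(0<i<j<\omega).$$
So these $a_i-c$ have distinct images in $RV_u$. Replace the sequence by $\big((a_i-c)/(a_1-c)\big)_{2\le i<\omega}$, and adjust $\varphi$ and $b$.

The new sequence is indiscernible. Either its values are pairwise distinct, or it consists of units with pairwise distinct residues. In either case, each polynomial over $K$ has no $u$-cancellation at $a_i$ for all but finitely many $i$.

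### Two limits

Let $M$ be the Skolem hull of the sequence, and $N$ that of $Mb$. Take two nonprincipal ultrafilters, concentrated on the even and on the odd indices. Let $a$ and $a'$ realize the corresponding limits of the $\mathcal L^+$-types of the $a_i$ over $N$. Then $\varphi(a;b)$ holds and $\varphi(a';b)$ fails. We will reach a contradiction by finding an $\mathcal L$-elementary map that fixes $N$ and sends $a$ to $a'$.

Let $A,A'$ be the Skolem hulls of $Ma$ and $Ma'$. Their types over $N$ are finitely satisfiable in $M$. For any tuple $t(x)$ of terms over $M$, a tail of $(t(a_i))_i$ is indiscernible. Hence $t(a)\mapsto t(a')$ is an $\mathcal L^+$-isomorphism $\sigma:A\to A'$ over $M$. Since NIP formulas are eventually constant on indiscernible sequences,
$$\psi(e;n)\leftrightarrow\psi(\sigma e;n)\quad\text{for every NIP formula }\psi\text{ and all tuples }e\text{ from }A,\ n\text{ from }N.\tag{$*$}$$

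Both $uK$ and $(Ku,\bar v)$ are NIP, by (F3) and by hypothesis. So $(*)$ and homogeneity give automorphisms $\eta$ of $uK$ and $\tau$ of $(Ku,\bar v)$. They fix $uN$ and $Nu$ pointwise, and agree with $\sigma$ on $uA$ and $Au$.

### Case 1: $u$ is coprime and $K$ is perfect

Identify $RV_u$ with $(Ku)^\times\times uK$ by sending $\mathrm{rv}(x)$ to $\big(\overline{x/s(ux)},\,ux\big)$. The automorphism $\rho=\tau\times\eta$ fixes $\mathrm{rv}(N)$ pointwise and satisfies $a\sim a'$. It also preserves the images of $\mathcal O_u$ and $\mathcal O_v$, and both rings are unions of fibres of $\mathrm{rv}$.

Polynomials over $N$ have no cancellation at $a$. So by (S) there is a $\rho$-map $N(a)\to N(a')$ that fixes $N$ and sends $a$ to $a'$. By (P) it extends to the perfect hulls, which are good. Lemma 2 shows that it is $\mathcal L$-elementary, a contradiction.

### Case 2: $u$ is coprime and $K$ is imperfect

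Let $P$ be the perfect hull of $K$. By Lemma 1, $P$ and $K$ have the same $RV_u$, and in particular the same valued residue field. Case 1 has proved Theorem C for coprime valuations on perfect fields, so $(P,u,v)$ is NIP.

Equip $RV_u\cup\{0\}$ with multiplication, the addition of $Ku$, and predicates for the images of $\mathcal O_u$ and $\mathcal O_v$. For any formula $\chi$ of this structure and any integer polynomials $q_j$, the relation
$$\chi\big(\mathrm{rv}\,q_1(x,y),\dots,\mathrm{rv}\,q_m(x,y)\big)$$
is NIP on $P$, hence on $K$.

By $(*)$, the map $\mathrm{id}_N\cup\sigma$ therefore extends to a field isomorphism $f:NA\to NA'$ that induces a partial elementary map of $RV_u\cup\{0\}$. Extend the latter to an automorphism $\rho$. Then $f$ is a $\rho$-map. The fields $NA$ and $NA'$ contain $M$, so they are good by Lemma 3. Lemma 2 shows that $f$ is $\mathcal L$-elementary, a contradiction.

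### Case 3: $u$ is finitely ramified

Let $\pi\in M$ be the image under $s$ of the least positive value. Let $w$ be the coarsening of $u$ by the convex subgroup $\mathbb Z\,u(\pi)$. It has residue characteristic $0$, so it is coprime. By saturation, $w$ is nontrivial and $R=\mathcal O_u/\mathfrak m_w$ is a complete discrete valuation ring. Its uniformizer is $\pi$, its fraction field is $Kw$, and its residue field is $Ku$. We lift $\tau$ to $R$ and then repeat Case 1.

Write $\mathcal O_E=E\cap\mathcal O_u$, and put $D=\mathcal O_N\otimes_{\mathcal O_M}\mathcal O_A$. Define $\iota,\iota':D\to R$ by
$$\iota(n\otimes e)=ne,\qquad\iota'(n\otimes e)=n\,\sigma(e).$$
By Lemma 3 applied in $Ku$, both maps induce injections of $D/\pi D=Nu\otimes_{Mu}Au$ into $Ku$. Hence $\iota(d)$ and $\iota'(d)$ have the same $\pi$-adic order, namely $\sup\{m:d\in\pi^mD\}$.

Put $S=R\cap\operatorname{Frac}(\iota D)$. It follows that $S$ is a discrete valuation ring with uniformizer $\pi$ and residue field $Nu\cdot Au$. It also follows that $\iota(d)\mapsto\iota'(d)$ extends to an embedding $\theta:S\to R$, which fixes $\pi$ and agrees with $\tau$ on residues.

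The $S$-algebra $R$ is flat, and its residue extension is separable by Lemma 3. Such an algebra is $\pi$-adically formally smooth [M, Theorems 26.9 and 28.10]. Thus the map $R\to Ku\xrightarrow{\tau}Ku$ lifts successively to maps $R\to R/\pi^m$ compatible with $\theta$. Their limit is an endomorphism $\tilde\tau$ of $R$ that extends $\theta$ and lifts $\tau$. It fixes $\pi$ and is bijective modulo $\pi$, so it is an automorphism by completeness.

As in Case 1, the cross-section identifies $RV_w$ with $R^\times\times uK$. Put $\rho=\tilde\tau\times\eta$. On $(Kw)^\times=R^\times\pi^{\mathbb Z}$ it is the field automorphism induced by $\tilde\tau$, so $\rho$ is an automorphism of $RV_w$. It fixes $\mathrm{rv}(N)$ pointwise, satisfies $a\sim a'$, and preserves the images of $\mathcal O_u$ and $\mathcal O_v$.

A sum with no $u$-cancellation has no $w$-cancellation. So (S) again gives a $\rho$-map $N(a)\to N(a')$ that fixes $N$ and sends $a$ to $a'$. All subfields are good in characteristic $0$. Lemma 2, applied to $w$, shows that this map is $\mathcal L$-elementary. This contradiction completes the proof of Theorem C, and with it that of Theorem B. ∎
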